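# Kreisel's Conjecture Fails for Bounded Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreisel's conjecture says that if all numerical instances of a formula have proofs with a bounded number of steps, then its universal closure is provable. We refute it for $I\Delta_0$, in the ordinary language of arithmetic and with the ordinary axiom schemata. Every $\Sigma_1$ formula whose closure is a theorem of $I\Delta_0+\Omega_1$ has instances provable in $I\Delta_0$ in a bounded number of steps. Hence the conjecture fails for every extension of $I\Delta_0$ that does not prove $\Omega_1$. For arithmetic presented by the least number principle and finitely many equality axioms, we also prove converse results. The conjecture holds for $L\Sigma_n$ exactly when $n\ge1$. At the level $n=0$, up to true $\Pi_1$ axioms, a bounded number of steps suffices to prove the existence of exactly the witnesses of quasi-polynomial size. As an application, giving a name to the exponential function yields an arbitrary proof-length speed-up. The conjecture for Peano arithmetic with successor induction is not settled here.

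## 1. Introduction

When the length of a proof is its number of steps, infinitely many theorems may have proofs of the same length. This is what makes arbitrary speed-ups possible. Gödel (1936) announced such a speed-up between consecutive orders of arithmetic, and Buss (1994) proved it for the usual language. Burel (2011) showed that one can also obtain arbitrary speed-ups by changing only the presentation of a theory, and asked how much of the phenomenon is due to computation and how much to deduction.

There is an obvious source of families with short proofs: prove $\forall x\,A(x)$ once and instantiate it with the numerals $\underline m=S^m0$. Kreisel conjectured that, for Peano arithmetic, there is no other way to prove all the $A(\underline m)$ in boundedly many steps (Friedman 1975, Problem 34). The statement makes sense for any presentation $T$ of arithmetic. Write $T\vdash_k P$ when $P$ has a proof of at most $k$ steps.

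**Kreisel's conjecture for $T$.** *If there is a $k$ such that $T\vdash_k A(\underline m)$ for all $m$, then $T\vdash\forall x\,A(x)$.*

Parikh (1973) proved it for Peano arithmetic with addition and multiplication given as predicates. Krajíček and Pudlák (1988) proved it for finitely axiomatized fragments. With $+$ and $\times$ as function symbols, Baaz and Pudlák (1993) proved it for the least number principle restricted to existential formulas, and Hrubeš (2009) for the full least number principle.

The counterexamples for arithmetic that we know of alter the theory. Yukami (1984) adds infinitely many true equations as axioms. Hrubeš (2007) adds subtraction, an unspecified function symbol or a new predicate, or passes to the integers.

Our main result needs no such alteration. Let $|x|$ be the binary length of $x$, and let $\Omega(x)$ be the $\Sigma_1$ formula saying that $2^{|x|^2}$ exists. The sentence $\forall x\,\Omega(x)$ is known as $\Omega_1$.

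**Theorem 1.1.** *Let $T$ be bounded arithmetic in the language $0,S,+,\times,\le$, presented either by induction or by the least number principle, with or without the Leibniz schema.*

1. *There is a fixed $k$ such that $T\vdash_k\Omega(\underline m)$ for all $m$.*
2. *$T\nvdash\forall x\,\Omega(x)$.*

*Kreisel's conjecture therefore fails for $T$, and for every presentation obtained by adding axioms to $T$ that does not prove $\Omega_1$.*

The proof uses a large term as the bound of a quantifier in an induction formula. The term is never evaluated. One syntactic identity shows that it grows fast enough. Such identities have a history. Richardson (1974) and Yukami (1984) exploited repetitive terms to obtain short proofs, Goldfarb (1981) used shifted lists to encode multiplication in second-order unification, and Hrubeš (2007) used periodic terms to verify computations. Here the identity certifies a rate of growth, which is why subtraction is not needed.

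Our second result locates the failure in the least number hierarchy. Equality is now given by finitely many axioms.

**Theorem 1.2.** *Kreisel's conjecture holds for $L\Sigma_n$ if and only if $n\ge1$. It also holds for $L\Delta_0+\exp$.*

The positive part carries the theorem of Hrubeš (2009) down to the fragments. The difficulty is to keep the bounded quantifiers of the induction formulas bounded. The same construction shows that the growth rate in Theorem 1.1 is the right one for $L\Delta_0$ (Theorem 5.1).

Section 2 fixes the proof systems. Section 3 constructs the short proofs and proves Theorem 1.1. Section 4 proves Theorem 1.2. Section 5 gives the exact growth rate and a speed-up theorem.

## 2. Presentations of arithmetic

### 2.1. Schematic systems

The language $\mathcal L_0$ has the symbols $0,S,+,\times,=,\le$. Formulas are built with $\top,\bot,\wedge,\vee,\Rightarrow,\forall,\exists$. We write $\neg B$ for $B\Rightarrow\bot$ and $s<t$ for $Ss\le t$.

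As in Burel (2011, Section 3), the logic consists of a finite complete set of propositional axiom schemata, modus ponens, the schemata
$$\forall x\,B\Rightarrow B[t/x],\qquad B[t/x]\Rightarrow\exists x\,B,$$
and the rules
$$\frac{C\Rightarrow B[y/x]}{C\Rightarrow\forall x\,B}\qquad\qquad\frac{B[y/x]\Rightarrow C}{\exists x\,B\Rightarrow C}.$$
Substitutions must not capture variables, and $y$ must not be free in the conclusion.

Equality is given by finitely many sentences, stating that it is an equivalence relation compatible with each symbol. The *Leibniz schema* $x=y\Rightarrow B(x)\Rightarrow B(y)$ is not included unless we say so. Each of its instances is derivable.

### 2.2. Fragments of arithmetic

A quantifier is *bounded* if it has the form $\forall x\,(x\le t\Rightarrow B)$ or $\exists x\,(x\le t\wedge B)$, where $x$ does not occur in $t$. A formula is *bounded*, or $\Delta_0=\Sigma_0$, if all its quantifiers are. A $\Sigma_n$ formula is a bounded formula preceded by $n$ alternating, possibly empty, blocks of quantifiers, the first being existential. The class $\Pi_n$ is dual.

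Every presentation contains the finitely many *basic axioms* of the nonnegative part of a discretely ordered ring, with $S$ as successor. The presentations $I\Sigma_n$ and $L\Sigma_n$ add, respectively, the following schema for $B\in\Sigma_n$, parameters being allowed:
$$B[0/x]\Rightarrow\forall x\,(B\Rightarrow B[Sx/x])\Rightarrow\forall x\,B,\tag{Ind}$$
$$\exists x\,B\Rightarrow\exists x\,\bigl(B\wedge\forall y\,(y<x\Rightarrow\neg B[y/x])\bigr).\tag{Min}$$
In (Min), $y$ is distinct from $x$ and does not occur in $B$. Another finite list of basic axioms giving the same theory changes lengths only by an additive constant.

The sentence $\exp$ says that $2^x$ always exists. We use the following standard facts. For (F1)–(F4) see Hájek and Pudlák (1993, Chapters I, IV and V).

- **(F1)** $I\Sigma_n$ and $L\Sigma_n$ have the same theorems. For $n\ge1$ they prove $\exp$.
- **(F2)** The graph of exponentiation has a bounded definition. For this definition, $I\Delta_0$ proves the usual laws wherever the values exist, and proves that $2^b$ exists if $2^a$ does and $b\le a$.
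- **(F3)** Kalmár elementary functions can be introduced in $I\Delta_0+\exp$, with their defining bounded recursions. Then (Ind) and (Min) hold for formulas that are bounded in the enlarged language. In $I\Sigma_1$ each such formula is equivalent both to a $\Sigma_1$ and to a $\Pi_1$ formula.
- **(F4)** Let $M$ satisfy bounded induction, and let $I$ be an initial segment closed under the function symbols. Then $I$ satisfies the basic axioms and bounded induction, and bounded formulas are absolute between $I$ and $M$.
- **(F5)** (Parikh 1971) If $I\Delta_0$ together with true $\Pi_1$ sentences proves $\forall x\exists y\,C(x,y)$, with $C$ bounded, then the least witness $y$ is bounded by a polynomial in $x$.

## 3. Short proofs of fast growth

In this section $\mathcal L$ is a finite language containing $\mathcal L_0$. The presentation $T$ contains the basic axioms, the equality axioms of $\mathcal L$, and either (Ind) or (Min) for all bounded $\mathcal L$-formulas.

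**Definition 3.1.** A *scale* for $T$ consists of a term $g(u)$ with the single variable $u$ and a bounded formula $E(j,y)$, such that $T$ proves
$$u\le v\Rightarrow g(u)\le g(v),\qquad g(u)+u<g(Su),$$
$$E(0,y)\Leftrightarrow y=\underline2,\qquad E(Sj,y')\Leftrightarrow\exists y\,\bigl(E(j,y)\wedge y'=g(y)\bigr).$$

Thus $E(j,y)$ says that $y$ is the $j$-th iterate $g^j(2)$. The second condition implies, in $T$,
$$u\le g(u),\qquad g(u)+2u+3\le g(u+2).\tag{1}$$
To a scale we associate the formula
$$G(a):\quad\forall i\,\forall u\,\forall j\,\forall Y\,\bigl(E(i,u)\wedge u\le a\wedge E(j,Y)\Rightarrow\exists w\,E(i+j,w)\bigr).$$
It says that if $g^i(2)\le a$, then any existing iterate can be continued for $i$ more steps.

### 3.1. A family of terms

Define terms in the variables $x,z$ by
$$F_0(x,z):=z,\qquad F_{m+1}(x,z):=g\bigl(F_m(x,z)+S^mx\bigr).$$
We write $\equiv$ for identity of expressions.

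**Lemma 3.2.** *For every $m$,*
$$F_m\bigl(Sx,\ g(z+x)\bigr)\ \equiv\ g\bigl(F_m(x,z)+S^mx\bigr).$$

*Proof.* The right-hand side is $F_{m+1}(x,z)$. For $m=0$ both sides are $g(z+x)$. If the identity holds for $m$, then
$$F_{m+1}(Sx,g(z+x))\equiv g\bigl(F_m(Sx,g(z+x))+S^mSx\bigr)\equiv g\bigl(F_{m+1}(x,z)+S^{m+1}x\bigr).\qquad\square$$

The two sides are the same string of symbols, so passing from one to the other costs no step.

### 3.2. A fixed derivation

Add to the language a constant $a$ and a ternary predicate $R$, with no equality axiom for $R$. Later, $R(x,z,w)$ will become $w\le F_m(x,z)$. Let $\theta(j)$ be the following formula, with parameters $i$ and $Y$:
$$\forall y\le Y\,\Bigl(E(j,y)\Rightarrow\exists x\le g(y)\,\exists z\le g(y)\,\bigl(z+x+\underline2\le g(y)\wedge\exists w\,(R(x,z,w)\wedge E(i+j,w))\bigr)\Bigr).$$
Consider three sentences:

- $H_1$ is $\forall w\,\bigl(w\le a\Rightarrow R(S0,\ g(0+0),\ w)\bigr)$.
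- $H_2$ is $\forall x\forall z\forall w\,\bigl(R(x,z,w)\Rightarrow R(Sx,\ g(z+x),\ g(w))\bigr)$.
- $H_3$ is the universal closure of (Ind) for $\theta(j)$, or of (Min) for $\neg\theta(j)$, according to the schema of $T$.

**Lemma 3.3.** *The formula $H_1\Rightarrow H_2\Rightarrow H_3\Rightarrow G(a)$ has a derivation whose equality axioms and nonlogical axioms are axioms of $T$ in the language $\mathcal L$.*

*Proof.* We reason in first-order logic from theorems of $T$, and never replace an argument of $R$ by an equal one. Assume $H_1,H_2,H_3$. Fix $i,u,Y$ with $E(i,u)$ and $u\le a$.

We first prove $\theta(0)$. If $E(0,y)$, then $y=2$. Take the witnesses
$$x:=S0,\qquad z:=g(0+0),\qquad w:=u.$$
By (1), $z+x+2=g(0)+3\le g(2)$, which also gives the bounds on $x$ and $z$. We have $R(x,z,w)$ by $H_1$, and $E(i+0,w)$ by assumption.

Next assume $\theta(j)$, and let $y'\le Y$ satisfy $E(Sj,y')$. There is a $y$ with $E(j,y)$ and $y'=g(y)$. By (1), $y\le Y$. Hence $\theta(j)$ provides $x,z,w$ such that
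$$z+x+2\le y',\qquad R(x,z,w),\qquad E(i+j,w).$$
Take the witnesses
$$x':=Sx,\qquad z':=g(z+x),\qquad w':=g(w).$$
Then $R(x',z',w')$ holds by $H_2$, and $E(i+Sj,w')$ by Definition 3.1. By (1) and monotonicity,
$$z'+x'+2=g(z+x)+x+3\le g(z+x+2)\le g(y').$$
This proves $\theta(Sj)$.

If $H_3$ comes from (Ind), we obtain $\forall j\,\theta(j)$. Suppose it comes from (Min). The variable $j$ occurs in $\theta$ only inside subformulas belonging to $\mathcal L$. So $j=j'\Rightarrow(\theta(j)\Leftrightarrow\theta(j'))$ is derivable without an equality axiom for $R$. A least counterexample to $\theta$ can therefore be neither zero nor a successor, and again $\forall j\,\theta(j)$.

Finally, if $E(j,Y)$, then $\theta(j)$ applied to $y:=Y$ gives $\exists w\,E(i+j,w)$. $\square$

**Theorem 3.4.** *For every scale for $T$ there is a fixed $k$ such that $T\vdash_kG(\underline m)$ for all $m$.*

*Proof.* Fix one derivation given by Lemma 3.3. Throughout it, replace $a$ by $\underline m$,  and replace every atom $R(s_1,s_2,s_3)$ by $s_3\le F_m(s_1,s_2)$. This operation commutes with substitution and introduces no new free variable. It therefore gives a derivation in $T$, of the same length, of
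$$H_1^m\Rightarrow H_2^m\Rightarrow H_3^m\Rightarrow G(\underline m).$$
We derive each of the three premises in a number of steps independent of $m$.

By Lemma 3.2 with $0$ substituted for $x$ and $z$, the sentence $H_1^m$ is
$$\forall w\,\bigl(w\le\underline m\Rightarrow w\le g(F_m(0,0)+\underline m)\bigr).$$
It follows by two instantiations from the fixed theorem $\forall p\forall q\forall w\,(w\le q\Rightarrow w\le g(p+q))$.

By Lemma 3.2, the sentence $H_2^m$ is
$$\forall x\forall z\forall w\,\bigl(w\le F_m(x,z)\Rightarrow g(w)\le g(F_m(x,z)+S^mx)\bigr).$$
It follows by two instantiations and two generalizations from the fixed theorem $\forall p\forall q\forall w\,(w\le p\Rightarrow g(w)\le g(p+q))$.

The only unbounded quantifier of $\theta$ has become
$$\exists w\,\bigl(w\le F_m(x,z)\wedge E(i+j,w)\bigr),$$
which is bounded. So $H_3^m$ is the closure, under a fixed number of quantifiers, of an axiom of $T$. $\square$

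### 3.3. The counterexample

Return to $\mathcal L_0$. Let $g(u):=u\times u$, and let $E(j,y)$ express $y=2^{2^j}$. By (F1) and (F2), this is a scale for both $I\Delta_0$ and $L\Delta_0$.

**Theorem 3.5.** *Let $A(x)$ be a $\Sigma_1$ formula such that $I\Delta_0+\Omega_1\vdash\forall x\,A(x)$. Then there is a fixed $k$ such that, for all $m$, both $I\Delta_0\vdash_kA(\underline m)$ and $L\Delta_0\vdash_kA(\underline m)$.*

*Proof.* By Theorem 3.4 and (F1), it suffices to show that $I\Delta_0$ proves the single sentence $\forall x\,(G(x)\Rightarrow A(x))$. Let $M\models I\Delta_0$ and let $c\in M$ satisfy $G(c)$.

If $c$ is standard, $A(c)$ is a true $\Sigma_1$ sentence, so it holds in $M$.

Otherwise, write $y_j$ for $2^{2^j}$ when it exists, and let $i$ be greatest with $y_i\le c$. Then $i\ge1$. Repeated use of $G(c)$ shows that $y_{ri}$ exists for every standard $r$. Put
$$I:=\{b\in M: b<y_{ri}\text{ for some standard }r\}.$$
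This initial segment contains $c$, since $c<y_{i+1}\le y_{2i}$. It is closed under $S$, $+$ and $\times$. If $b<y_j$, then $|b|\le2^j$, so $2^{|b|^2}$ exists and is at most $y_{2j}$ whenever the latter exists.

By (F4), $I\models I\Delta_0+\Omega_1$. Hence $I\models A(c)$, and $M\models A(c)$ because $A$ is $\Sigma_1$. $\square$

*Proof of Theorem 1.1.* Part 1 is Theorem 3.5 for $A=\Omega$. Adding axioms, including the Leibniz schema, preserves the short proofs. Part 2 follows from (F5), since $2^{|x|^2}$ is not polynomially bounded. $\square$

Paris, Wilkie and Woods (1988) proved in $I\Delta_0+\Omega_1$ that there are arbitrarily large primes. Theorem 3.5 gives the following consequence.

**Corollary 3.6.** *There is a fixed $k$ such that, for every $m$, $I\Delta_0$ proves in $k$ steps that there is a prime greater than $\underline m$.*

### 3.4. Richer languages

Adding faster function symbols does not restore the conjecture. Let $I\Delta_0(\exp)$ and $L\Delta_0(\exp)$ have a symbol $2^x$, its two recursion equations, and (Ind) or (Min) for the bounded formulas of the enlarged language.

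**Proposition 3.7.** *Kreisel's conjecture fails for $I\Delta_0(\exp)$ and $L\Delta_0(\exp)$.*

*Proof.* Take $g(u):=2^u$. Let $E(j,y)$ say that there is a coded sequence $s_0,\dots,s_j$ with $s_0=2$, $s_{r+1}=2^{s_r}$ and $s_j=y$. Its code can be bounded by a term in $y$, and $(g,E)$ is a scale. By Theorem 3.4, the sentences $G(\underline m)$ have proofs of bounded length.

Take a nonstandard $i$ in an elementary extension of $\mathbb N$. Let $I$ consist of the elements below $g^{i+r}(2)$ for some standard $r$. It is closed under the function symbols, so it is a model of both theories by (F4). It contains $c=g^i(2)$ but not $g^{2i}(2)$. Hence $G(c)$ fails in $I$. $\square$

## 4. Generalizing proofs that use the least number principle

In this section $T=L\Sigma_n+\Gamma$, where $\Gamma$ is a finite set of $\mathcal L_0$-sentences. The Leibniz schema is absent. We fix a formula $A(x)$ with the single free variable $x$, and a bound $k$.

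We shall take proofs of two instances of $A$ that differ only in their terms, and read them together as a proof about an arbitrary large element.

### 4.1. Shapes of proofs

The map $v\mapsto\min(v,2)$ is a homomorphism from $(\mathbb N,0,S,+,\times)$ onto a three-element algebra. The *truncation* of a term is the function it defines on that algebra.

The *shape* of a proof consists of:

- its lines, with the arguments of the atoms erased;
- the axiom or rule used at each step, its premises, and the variables $x,y$ named in it;
- an indication of which quantifiers are bounded;
- the truncation of each erased argument, and of each term $t$ used in a quantifier axiom.

The next lemma follows the method of Parikh (1973), with care taken to preserve bounded quantifiers.

**Lemma 4.1.** *There is a finite set of shapes such that, whenever $T\vdash_kA(\underline m)$, some proof of $A(\underline m)$ has its shape in that set.*

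*Proof.* The *frame* of a formula is its tree of connectives, quantifiers and predicate symbols, without terms or variable names. Substitution does not change frames.

There are finitely many ways to choose the axiom or rule, and the premises, of at most $k$ steps. Fix such a choice. Give each step its own unknowns for the formula letters of its schema, using the same unknown for $B$ and for its substitution instances. Require that each premise have the frame of the corresponding earlier line, and that the last line have the frame of $A$. An axiom that is a fixed sentence contributes its entire frame.

This is a finite first-order unification problem. Every proof following the chosen pattern solves it. Its frames are therefore instances of the fixed trees given by a most general unifier.

In such a proof, replace each subformula $D$ situated at an unknown leaf of these trees as follows:

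- if $D$ is atomic, keep it;
- if $D$ is $P\Rightarrow D'$ or $P\wedge D'$ with $P$ atomic, replace $D'$ by $\top$;
- otherwise replace $D$ by $\top$.

This operation commutes with substitution, so each step remains an instance of the same schema. It only deletes variable occurrences and quantifiers, so the side conditions still hold. The conclusion and the fixed sentences are unchanged. A surviving bounded quantifier keeps its bound, by the first two cases. Hence the formulas used in (Min) remain $\Sigma_n$.

The number of connectives, quantifiers and atoms in the proof is now bounded independently of $m$. So is the number of variables that are quantified or named in a step. Substitute $0$ for all other variables. Then rename the remaining ones injectively into a fixed finite set, leaving those of $A$ and of the fixed sentences unchanged. Only finitely many shapes remain. $\square$

### 4.2. An algebra of pairs

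Fix standard numbers $2\le m_0<m_1$ and put $d=m_1-m_0$. Work in a model $M$ of $I\Delta_0+\exp$, with an element $c\ge m_1$. Write $e(u)$ for the value of a closed term $u$ coded in $M$.

A closed term is *reduced* if no sum in it has an argument of value $0$, and no product in it has an argument of value at most $1$. The only reduced terms of values $0$ and $1$ are $0$ and $S0$.

Reduced terms form an algebra $\mathbb A$. Its operations form the corresponding term and, if necessary, simplify at the root by
$$0+u\to u,\quad u+0\to u,\quad 0\times u\to0,\quad u\times0\to0,\quad S0\times u\to u,\quad u\times S0\to u.$$
The map $e:\mathbb A\to M$ is a homomorphism.

A reduced term $u\ne0$ has fewer than $3e(u)$ symbols, parentheses excluded. This follows by induction on $u$, using $p+q\le pq$ for $p,q\ge2$ in the case of a product.

Consider the following subalgebra of $\mathbb A\times\mathbb A$:
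$$\mathbb B:=\{(u,u'):\min(e(u),2)=\min(e(u'),2)\}.$$
We evaluate a pair by following its two components as long as they agree, as in anti-unification (Plotkin 1970).

**Definition 4.2.** The map $\nu:\mathbb B\to M$ is given by these clauses.

1. $\nu(0,0)=0$.
2. $\nu(Su,Su')=\nu(u,u')+1$ if $(u,u')\in\mathbb B$.
3. $\nu(u\circ v,u'\circ v')=\nu(u,u')\circ\nu(v,v')$ if $\circ$ is $+$ or $\times$ and both $(u,u')$ and $(v,v')$ are in $\mathbb B$.
4. $\nu(\underline2,\underline{2+d})=c-m_0+2$.
5. In all remaining cases, $\nu(u,u')=\max(e(u),e(u'))$.

Clauses 2 and 4 do not overlap, because $(\underline1,\underline{1+d})\notin\mathbb B$.

**Lemma 4.3.**

1. *The map $\nu$ is a surjective homomorphism, and $\nu(\underline{m_0},\underline{m_1})=c$.*
2. *For all $(u,u')\in\mathbb B$, we have $\max(e(u),e(u'))\le\nu(u,u')\le\bigl(e(u)e(u')\bigr)^{|c|}$.*
3. *The algebra $\mathbb B$ and the map $\nu$ are elementary, with parameter $c$. The codes of the pairs $b$ with $\nu(b)\le v$ are bounded by an elementary function of $v$.*

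*Proof.* We prove part 2 by induction along Definition 4.2. Clause 1 is immediate.

In clause 4, we have $2+d\le c-m_0+2\le c<2^{|c|}$, which gives both bounds. In clause 5, both values are at least $2$, so their maximum is at most their product.

In clauses 2 and 3, the lower bound follows from monotonicity. The upper bound is immediate for products. For sums and successors it follows from
$$(pp')^{\ell}+(qq')^{\ell}\le\bigl((p+q)(p'+q')\bigr)^{\ell}\qquad(\ell\ge1).$$

Thus Definition 4.2 is a recursion with an elementary bound. By (F3), it and the inductions used here are available in $M$. If $\nu(u,u')\le v$, then both terms have value at most $v$, hence at most $3v+1$ symbols. This proves part 3.

When an operation is applied to elements of $\mathbb B$, the same simplification applies in both coordinates. If none applies, clause 2 or 3 gives the homomorphism equation. If one applies, the equation follows from $\nu(0,0)=0$ and $\nu(S0,S0)=1$.

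Finally, $\nu(\underline v,\underline v)=v$ for every $v\in M$, so $\nu$ is surjective. Applying clause 2 exactly $m_0-2$ times, and then clause 4, gives $\nu(\underline{m_0},\underline{m_1})=c$. $\square$

### 4.3. Reading two proofs together

**Proposition 4.4.** *Suppose that $A(\underline{m_0})$ and $A(\underline{m_1})$ have proofs in $T$ of the same shape. Let $M$ and $c$ be as above. Let $I$ be an initial segment of $M$ that contains $c$, satisfies $\Gamma$, and is closed under $+$, $\times$ and $v\mapsto v^{|c|}$. Assume that either $n=0$, or $I=M\models L\Sigma_n$. Then $I\models A(c)$.*

*Proof.* Put $\mathbb B_I:=\nu^{-1}(I)$. An assignment $\alpha$ of variables into $\mathbb B_I$ has two coordinates $\alpha_0,\alpha_1$. For terms $t_0,t_1$ at corresponding places in the two proofs, define
$$(t_0,t_1)^\alpha:=\bigl(t_0^{\mathbb A}[\alpha_0],\ t_1^{\mathbb A}[\alpha_1]\bigr).$$
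This pair lies in $\mathbb B$, since the two terms have the same truncation.

It also lies in $\mathbb B_I$. By the lower bound in Lemma 4.3(2), each $e(\alpha_i(x))$ is in $I$. The terms $t_0,t_1$ are standard, so the values of both coordinates of the pair are in $I$. The upper bound in Lemma 4.3(2) then puts its $\nu$-value in $I$.

We define satisfaction for pairs of corresponding formulas. A pair of atoms $(s_0\le t_0,\ s_1\le t_1)$ holds at $\alpha$ if
$$\nu\bigl((s_0,s_1)^\alpha\bigr)\le\nu\bigl((t_0,t_1)^\alpha\bigr),$$
and likewise for equality. Connectives have their usual meaning, and quantifiers range over $\mathbb B_I$. Induction on formulas gives three properties.

- (a) Satisfaction depends only on the variables free in one of the two formulas.
- (b) The pair $(B_0[t_0/x],B_1[t_1/x])$ holds at $\alpha$ exactly when $(B_0,B_1)$ holds after assigning $(t_0,t_1)^\alpha$ to $x$.
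- (c) A pair $(B,B)$ holds at $\alpha$ exactly when $I\models B[\nu\circ\alpha]$. Here we use that $\nu:\mathbb B_I\to I$ is a surjective homomorphism.

We claim that every pair of corresponding lines holds at every assignment. This is clear for propositional axioms, and it is preserved by modus ponens. Properties (a) and (b) handle the quantifier axioms and rules. Property (c) handles the equality axioms, the basic axioms and $\Gamma$.

It remains to consider two corresponding instances of (Min), with formulas $B_0$ and $B_1$. Fix the parameters, and put
$$X:=\{\nu(b): b\in\mathbb B_I\text{ satisfies }(B_0,B_1)\}.$$
Suppose $X$ is nonempty. If it has a least element, any $b$ witnessing that element also witnesses the conclusion of (Min). So it suffices to show that $X$ has a least element.

The same quantifiers are bounded in $B_0$ and in $B_1$. In the interpretation, each of them ranges over a set $\{b:\nu(b)\le v\}$, where $v\in I$ is an elementary function of the assignment. By Lemma 4.3(3), it is a quantifier over codes with an elementary bound. The same holds for the quantifier over $b$ in the definition of $v\in X$.

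If $n=0$, it follows that $X$ is the intersection of $I$ with a subset of $M$ defined by a formula bounded in elementary functions. By (F3) this subset has a least element, which belongs to $X$ because $I$ is an initial segment.

If $n\ge1$, then $I=M$. The interpretation preserves the prefix of unbounded quantifiers, and by (F3) its matrix can be absorbed into the innermost block. So $X$ is $\Sigma_n$-definable in $M$, and it has a least element because $M\models L\Sigma_n$.

This proves the claim. In particular, $(A(\underline{m_0}),A(\underline{m_1}))$ holds. By (b), (c) and Lemma 4.3(1), $I\models A(c)$. $\square$

**Theorem 4.5.** *Suppose that $T=L\Sigma_n+\Gamma$ proves $\exp$. If $T\vdash_kA(\underline m)$ for infinitely many $m$, then for some $m_1$,*
$$T\vdash\forall x\,(\underline{m_1}\le x\Rightarrow A(x)).$$
*In particular, Kreisel's conjecture holds for $T$.*

*Proof.* By Lemma 4.1, there are $2\le m_0<m_1$ such that $A(\underline{m_0})$ and $A(\underline{m_1})$ have proofs of the same shape. Apply Proposition 4.4 to any model $M$ of $T$, with $I=M$ and any $c\ge m_1$. The displayed sentence is then provable, by completeness. If the finitely many instances below $m_1$ are provable too, so is $\forall x\,A(x)$. $\square$

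Theorem 1.2 follows from Theorem 4.5, (F1) and Theorem 1.1.

## 5. Applications to proof-length speed-ups

### 5.1. The exact rate of growth

Up to true $\Pi_1$ axioms, (F5) identifies the existence statements that bounded arithmetic proves uniformly as those with polynomially bounded witnesses. For proofs of bounded length, the corresponding rate is quasi-polynomial.

**Theorem 5.1.** *Let $C(x,y)$ be a bounded formula. The following are equivalent.*

1. *There are a true $\Pi_1$ sentence $P$ and a fixed $k$ such that $L\Delta_0+P\vdash_k\exists y\,C(\underline m,y)$ for all $m$.*
2. *There is an $r$ such that, for every $m$, some $y\le2^{(|m|+2)^r}$ satisfies $C(m,y)$.*

*Proof.* Assume 2. Let $P$ be the true $\Pi_1$ sentence
$$\forall x\forall z\,\bigl(z=2^{(|x|+2)^r}\Rightarrow\exists y\le z\ C(x,y)\bigr).$$
The theory $I\Delta_0+\Omega_1$ proves that $2^{(|x|+2)^r}$ always exists. By Theorem 3.5, the instances of this statement have proofs of bounded length in $L\Delta_0$. Together with $P$, this gives 1.

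Now assume 1, and suppose that 2 fails. Every $m$ has a witness, by soundness. So for each $r$ there are arbitrarily large $m$ with no witness below $2^{|m|^r}$. By compactness, some elementary extension $M$ of $\mathbb N$ has a nonstandard element $c$ with no witness in
$$I:=\{v:v<2^{|c|^r}\text{ for some standard }r\}.$$
This segment contains $c$, satisfies $P$, and is closed under $+$, $\times$ and $v\mapsto v^{|c|}$. Lemma 4.1 and Proposition 4.4 give $I\models\exists y\,C(c,y)$, a contradiction. $\square$

### 5.2. Speed-up due to a function symbol

The presentation $L\Delta_0(\exp)$ has the same theorems as the extension of $L\Delta_0+\exp$ by the definition of $2^x$ (Hájek and Pudlák 1993). Kreisel's conjecture fails for the former and holds for $L\Delta_0+\exp$. This gives a speed-up of the kind studied by Buss (1994) and Burel (2011).

**Theorem 5.2.** *There is an infinite family $\mathcal F$ of $\mathcal L_0$-sentences such that:*

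1. *every member of $\mathcal F$ is provable in $L\Delta_0+\exp$;*
2. *the members of $\mathcal F$ have proofs of bounded length in $L\Delta_0(\exp)$;*
3. *they do not have proofs of bounded length in $L\Delta_0+\exp$.*

*Proof.* Let $G$ be the formula used in Proposition 3.7. Let $A(x)$ be an $\mathcal L_0$-formula equivalent to $G(x)$ in $L\Delta_0(\exp)$, and put $\mathcal F=\{A(\underline m):m\in\mathbb N\}$.

Part 2 follows from Theorem 3.4 and one fixed proof of the equivalence. Part 1 follows by conservativity. If part 3 failed, Theorem 4.5 would give a proof of $\forall x\,A(x)$, hence of $\forall x\,G(x)$. This contradicts the proof of Proposition 3.7. $\square$

## 6. Conclusion and discussion

Figure 1 collects the results.

| Presentation | Kreisel's conjecture | Reference |
|---|---|---|
| $I\Delta_0$, $L\Delta_0$, and their extensions not proving $\Omega_1$ | false | Theorem 1.1 |
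| $I\Delta_0(\exp)$, $L\Delta_0(\exp)$ | false | Proposition 3.7 |
| $L\Delta_0+\exp$, $L\Sigma_n$ for $n\ge1$, and their finite extensions in $\mathcal L_0$ | true | Theorem 4.5 |

*Figure 1. The negative results hold with or without the Leibniz schema. The positive results are proved without it.*

In the usual language of arithmetic, proofs of bounded length can thus do more than instantiate a general theorem. The computation they hide is contained in their terms, and requires neither a rewrite system nor an additional function symbol. This also restricts any future proof of the conjecture for Peano arithmetic. Even when all the given proofs use only bounded induction, their generalization may require more than bounded induction.

Two questions remain. The first is whether $\exp$ can be replaced by $\Omega_1$ in Theorem 4.5. Theorem 5.1 suggests that growth is no further obstacle, but our argument uses exponentiation to code terms.

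The second is the conjecture for Peano arithmetic with (Ind). Section 4 does not apply to it. The pairs $(\underline{m_0},\underline{m_1})$ and $(\underline c,\underline c)$ have the same value, yet a pair of formulas may distinguish them. The least number principle tolerates this, whereas successor induction and the Leibniz schema do not in general.
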